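# Chaos in the Swinging Atwood Machine with a massive string: the exact parameter threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Szumiński and Bembenek proved that the Swinging Atwood Machine with a massive string has no additional meromorphic first integral. Their obstruction lies in the complex phase space and does not decide whether any real motion is chaotic. We answer this question for all parameter values of their Hamiltonian.

Let $\mu$ and $\alpha$ be the masses of the counterweight and of the string relative to the swinging mass, and let $\eta$ be the fraction of the string outside the pulleys. We prove that the system has a Smale horseshoe if and only if $\mu+\alpha>3$ or $\mu+\alpha\eta>1$. In this range it has positive topological entropy and no additional real-meromorphic first integral. For all other parameters it has no recurrent motion at all.

No mass is assumed to be small or large. We also give three parameter regimes in which the horseshoes respect the finite length of the string.

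## 1. Introduction and motivation

The swinging Atwood machine [2] is a pendulum whose length is controlled by a counterweight. With a massless string it is integrable for the mass ratio $\mu=3$ [3]. Casasayas, Nunes and Tufillaro [4] proved non-integrability for $\mu>3$ and studied transversal heteroclinic orbits. Martínez and Simó [5] settled the degenerate mass ratios, and Pujol et al. [6] treated massive pulleys. The unbounded motions for $\mu\le1$ were studied in [7].

Szumiński and Bembenek [1] recently analysed the machine with a string of relative mass $\alpha>0$. Using the Morales–Ramis theory, they showed that it is never meromorphically integrable. Their evidence for chaos is numerical.

Complex non-integrability and real chaos are different properties. As noted in [6], a non-integrable system may have no real recurrent motion. Our main result shows that the heavy machine displays both possibilities, and it locates the border exactly:
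$$
\text{a horseshoe exists}\iff \mu+\alpha>3\quad\text{or}\quad\mu+\alpha\eta>1 .
$$
Where this condition holds, it implies the theorem of [1]. In particular, the classical integrable case $\mu=3$ becomes chaotic for every $\alpha>0$. We know of no earlier proof of chaos for this model.

The proof builds on several known ideas. We blow up the collision with the pulley as McGehee did [8]; logarithmic terms in passage maps of this kind are studied in general by Duignan [9]. Isolating blocks at a saddle-centre go back to Conley [10]. Symmetric homoclinic orbits to Lyapunov orbits appear in [11], and the alternative between coincidence and crossing of analytic separatrices is used in [12]. Coding by near-collision passages is in the spirit of Bolotin and MacKay [13]. The new ingredients are inequalities that control the saddle-centre region on an explicit energy interval, the resulting near-collision homoclinic orbit, and a convex function that excludes recurrence.

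Section 2 recalls the model. Section 3 describes motion near the pulley, and Section 4 describes motion near the saddle-centre. The theorems are stated and proved in Section 5, and Section 6 discusses their scope.

## 2. The heavy Swinging Atwood Machine

### 2.1. Hamiltonian formulation and rescaling

Let $\mu,\alpha>0$ and $0<\eta\le1$. The Hamiltonian of [1] is
$$
\mathcal H=\frac{P_R^2}{2(1+\mu+\alpha)}+\frac{P_\Theta^2}{2R^2(1+\alpha R/3)}+(\mu+\alpha\eta)R-\frac\alpha2R^2-\Big(R+\frac\alpha2R^2\Big)\cos\Theta. \tag{2.1}
$$
Its real phase space is $R>0$, with $\Theta$ taken modulo $2\pi$. We call $0<R<\eta$ the *physical strip*. Put
$$
M=1+\mu+\alpha,\qquad \nu=\mu+\alpha\eta,\qquad \delta=\frac{\nu-1}{2},\qquad \omega=\pi\sqrt M .
$$
Since $\eta\le1$, we have $M\ge\nu+1=2+2\delta$.

Set $x=\alpha R$, multiply time by $\sqrt\alpha$, and multiply energy by $\alpha$. The Hamiltonian becomes
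$$
H=\frac{P^2}{2M}+\frac{L^2}{2D}+V,\qquad D=x^2\Big(1+\frac x3\Big),\qquad Q=\frac{D'}2=x+\frac{x^2}2 .
$$
With $s=\sin(\Theta/2)$ and $c=\cos(\Theta/2)$, the potential is
$$
V=\delta^2-(\delta-x)^2+2Qs^2=(\nu+1)x-2Qc^2 . \tag{2.2}
$$
We write $E$ for the value of $H$. The equations of motion are
$$
M\ddot x=Q\dot\Theta^2-2(\delta-x)-2(1+x)s^2,\qquad \dot L=-Q\sin\Theta,\qquad L=D\dot\Theta. \tag{2.3}
$$
The function $\rho=\sqrt D$ is strictly convex, $\rho'$ increases from $1$ to $\infty$, and $\rho''(0)=1/3$.

### 2.2. Symmetries and a differential identity

The planes $\{\Theta=0,\ L=0\}$ and $\{\Theta=\pi,\ L=0\}$ are invariant. For $\delta>0$ the first contains a saddle-centre equilibrium at $x=\delta$, with energy $\delta^2$. The reflection $(\Theta,L)\mapsto(-\Theta,-L)$ commutes with the flow. The involution
$$
\mathcal S(x,\Theta,P,L)=(x,-\Theta,-P,L)
$$
reverses it.

For a function $f(x)$, an exponent $p>0$ and $|\Theta|<\pi$, equations (2.3) give
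$$
\begin{aligned}
c^{-p}\frac{d^2}{dt^2}(fc^p)={}&f''\dot x^2-p\Big(f'-\frac{fQ}D\Big)\frac sc\,\dot x\dot\Theta
+\Big(\frac{f'Q}M-\frac{pf}4+\frac{p(p-1)fs^2}{4c^2}\Big)\dot\Theta^2\\
&+\frac{pfQ}{D}s^2-\frac{2f'}M\big(\delta-x+(1+x)s^2\big).
\end{aligned}\tag{2.4}
$$

## 3. Ejection orbits and near-collision solutions

Let $E>0$ and $w=\sqrt{2(E-V)}$. Define an angle $\chi$ and a new time $\sigma$ by
$$
\sqrt M\,\dot x=w\cos\chi,\qquad \rho\,\dot\Theta=w\sin\chi,\qquad dt=\sqrt M\,\rho\,d\sigma/w .
$$
Then
$$
x_\sigma=\rho\cos\chi,\qquad \Theta_\sigma=\sqrt M\sin\chi,\qquad
\chi_\sigma=-\Big(\rho'-\frac{\rho V_x}{w^2}\Big)\sin\chi-\sqrt M\,\frac{V_\Theta}{w^2}\cos\chi. \tag{3.1}
$$
This system is analytic at $x=0$. A *pericentre* is a point with $\dot x=0$ and $\ddot x>0$. Define
$$
K(\theta)=\sqrt M\left(\frac{\nu+(M-1)\cos\theta}{2E}-\frac13\right).
$$

**Lemma 1.** *Let $(M,\nu,E)$ range over a compact set with $E>0$, and let $r>0$ be small. There are analytic coordinates $(\theta,\lambda)$, analytic also in the parameters, on an annulus in $\Sigma_{\rm out}=\{x=r,\ \dot x>0\}$, with the following properties.*

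*(a) The point $(\theta,0)$ lies on an ejection orbit $\Gamma(\theta)$. Along it, as $x\to0$,*
$$
\Theta\to\theta,\qquad \chi\to0,\qquad \partial_\theta\Theta\to1,\qquad \partial_\theta L\to0 .
$$

*(b) The pericentres $(x,\Theta)=(\ell,\psi)$ with $L>0$ and small $\ell$ correspond along the flow to the points with small $\lambda>0$. Uniformly,*
$$
\theta=\psi+\frac\omega2+K\Big(\psi+\frac\omega2\Big)\ell\ln\frac1\ell+O(\ell),\qquad
\lambda=\ell+O\Big(\ell^2\ln\frac1\ell\Big). \tag{3.2}
$$

*Proof.* Put $\vartheta=\Theta+\sqrt M\chi$ and $y=\sin\chi$. Near $x=\chi=0$, system (3.1) takes the form
$$
\frac{d\vartheta}{dx}=g_1(x,y,\vartheta),\qquad x\frac{dy}{dx}=-y+xg_2(x,y,\vartheta),
$$
with $g_1,g_2$ analytic. At $x=0$,
$$
g_1=-\sqrt M\left[\Big(\frac13-\frac{\nu-\cos\Theta}{2E}\Big)\tan\chi+\frac{\sqrt M\sin\Theta}{2E}\right],\qquad \Theta=\vartheta-\sqrt M\chi .
$$
Hence $\partial_yg_1(0,0,\vartheta)=K(\vartheta)$.

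With $\ln x$ as time, each point $(0,0,\theta)$ is an equilibrium with eigenvalues $1,-1,0$. Its strong unstable curve $y=y_0(x,\theta)$, $\vartheta=\vartheta_0(x,\theta)$ is analytic in $x$, $\theta$ and the parameters. This curve is $\Gamma(\theta)$. Since $L=\rho wy$, the limits in (a) follow.

Define $\theta$ off these curves by $\vartheta=\vartheta_0(x,\theta)$, and put $\tilde y=y-y_0(x,\theta)$. Then
$$
\frac{d\theta}{dx}=\tilde y\,G_1,\qquad x\frac{d\tilde y}{dx}=-\tilde y+x\tilde y\,G_2 ,
$$
where the $G_i(x,\tilde y,\theta)$ are analytic and $G_1(0,0,\theta)=K(\theta)$. The function
$$
\lambda=x\tilde y\,\exp\Big(-\int_0^xG_2(x',0,\theta)\,dx'\Big)
$$
satisfies $d\lambda/dx=O(\lambda\tilde y)$.

An orbit starting at the pericentre has $\chi=\pi/2$. It reaches a small fixed value of $y$ in bounded $\sigma$-time. During this time $x\asymp\ell$, $\vartheta_\sigma=O(x)$ and $(xy)_\sigma=O(x^2)$. It therefore arrives with $\theta=\psi+\omega/2+O(\ell)$ and $\lambda=\ell+O(\ell^2)$.

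From there on, $\tilde y=O(\ell/x)$ as long as $\ell/2\le\lambda\le2\ell$. Integration gives the second formula in (3.2), so this bound persists up to $x=r$. It also shows that $\theta$ changes by $O(\ell\ln(1/\ell))$. Consequently
$$
\frac{d\theta}{dx}=\frac\ell x\left[K\Big(\psi+\frac\omega2\Big)+O\Big(x+\frac\ell x+\ell\ln\frac1\ell\Big)\right],
$$
and a second integration gives the first formula. The same estimates, run backwards, lead from any point with small $\lambda>0$ to a pericentre. ∎

The reflection acts by $(\theta,\lambda)\mapsto(-\theta,-\lambda)$. Applying $\mathcal S$ gives coordinates on $\Sigma_{\rm in}=\{x=r,\ \dot x<0\}$. In them, the orbit in (b) comes from
$$
\theta=\psi-\frac\omega2-K\Big(\psi-\frac\omega2\Big)\ell\ln\frac1\ell+O(\ell),\qquad
\lambda=\ell+O\Big(\ell^2\ln\frac1\ell\Big). \tag{3.3}
$$

## 4. The neck of the Hill region

Throughout this section $\nu>1$ and $M\le4$, so that $0<\delta\le1$. We set
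$$
\beta=\frac1{1+\delta},\qquad E=\delta^2+h,\qquad 0\le h\le h_0:=\frac{\beta^2\delta^2}4,\qquad X=xc\quad(|\Theta|<\pi).
$$

### 4.1. An isolating block

By (2.2), $V=(2+2\delta)x-X^2-2X^2/x$. If $X\le\delta<x$, this is at least $\delta^2+(2+2\delta)(x-\delta)$. Since $\delta\beta^3\le4/27$, it follows that
$$
X\le\delta\quad\Longrightarrow\quad x\le\delta+\frac{\beta h}2\le\frac{55}{54}\,\delta . \tag{4.1}
$$
In particular $V\ge0$ there. Let $B$ be the compact part of the energy level where $0.55\,\delta\le X\le\delta$. We call its two boundary pieces the *inner* and *outer walls*.

Take $f=x$ and $p=1$ in (2.4). With $k=x/(6+2x)$ we obtain
$$
M\ddot X=Mks\,\dot x\dot\Theta+xc\Big(1+\frac x2-\frac M4\Big)\dot\Theta^2
+c\big[(M+Mk-2-2x)s^2-2(\delta-x)\big]. \tag{4.2}
$$

**Lemma 2.** *The following statements hold.*

*(a) If $X\le\delta$ and $c\ge1/4$, then $M\ddot X\ge-2(\delta-X)+\delta s^2/3$.*

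*(b) At points with $\dot X=0$, we have $\ddot X<0$ on the inner wall and, for $h>0$, $\ddot X>0$ on the outer wall.*

*(c) Every complete orbit in $B$ satisfies $|x-\delta|\le\beta\delta/6$. For $h=0$ the only such orbit is the equilibrium.*

*Proof.* (a) Since $M\le4$, the coefficient of $\dot\Theta^2$ in (4.2) is at least $x^2c/2$. Complete the square, using $k\le x/6$ and $M\dot x^2\le2E$. The first two terms are then at least
$$
-\frac{M^2k^2s^2\dot x^2}{2x^2c}\ge-\frac{Es^2}{9c}.
$$
Since $M\ge2+2\delta$, the last term is at least $-2(\delta-x)c^3$. Using (4.1) and $E\le5\delta/4$, we get
$$
M\ddot X+2(\delta-X)\ge s^2\left[\frac{2\delta}{1+c}+2c(\delta-x)-\frac E{9c}\right]
\ge\delta s^2\Big(1-\frac1{27}-\frac59\Big)\ge\frac{\delta s^2}3 .
$$

(b), (c) Suppose $\dot X=0$ and $x\le\delta$. Then $s\dot\Theta=2c\dot x/x$, so
$$
\frac{Mx\ddot X}c=2kM\dot x^2+x^2\Big(1+\frac x2-\frac M4\Big)\dot\Theta^2+x(M+Mk-2-2x)s^2-2x(\delta-x).
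$$
The first three terms are bounded by $M\dot x^2/2$, $D\dot\Theta^2/2$ and $2Qs^2$ respectively. These bounds add up to $h+(\delta-x)^2$. Hence
$$
\frac{Mx\ddot X}c\le h-(\delta-x)(3x-\delta). \tag{4.3}
$$

Now consider a point of $B$ with $\dot X=0$ and $\ddot X\ge0$. If $x\le\delta$, then (4.3), together with $h\le\delta^2/4$ and $x>\delta/2$, forces $x\ge5\delta/6$. It then gives $\delta-x\le2h/(3\delta)$. If $x>\delta$, we use (4.1). In both cases
$$
|x-\delta|\le\frac{2h}{3\delta}\le\frac{\beta^2\delta}6,\qquad
s^2\le\frac{h+(\delta-x)^2}{2x}\le\frac{\beta^2\delta}6 .
$$
Therefore $X\ge x(1-s^2)\ge\delta(1-\beta/6)$ at this point, and $X=\delta$ if $h=0$.

Such a point cannot lie on the inner wall. Applying the estimate at a minimum of $X$ on the closure of a complete orbit, and using (4.1), gives (c). Here we use that the outer wall reduces to the equilibrium when $h=0$.

On the outer wall, (a) gives $\ddot X>0$ unless $s=0$. If $s=\dot X=0$ and $h>0$, then $x=\delta$, $\dot x=0$ and $\dot\Theta\ne0$. So $\ddot X>0$ by (4.2). ∎

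### 4.2. Ejection orbits in the block

Put $\theta_0=\pi-\omega/2\ge0$. The function $\cot(\pi\sqrt{2+2\delta}/4)$ is convex for $\delta\in[0,1]$ and vanishes at $\delta=1$. At $\delta=0$ it is less than $1/2$, because $\pi\sqrt2/4>1.11>\arctan2$. Since $M\ge2+2\delta$ and $1-\delta\le\beta$, we obtain
$$
\tan\frac{\theta_0}2=\cot\frac\omega4<\frac\beta2 . \tag{4.4}
$$

**Lemma 3.** *For $|\theta|\le\theta_0$, the orbit $\Gamma(\theta)$ has $\dot X>0$ until it has crossed the inner wall. If $h=h_0$, or if $\theta=0$ and $h>0$, it has $\dot X>0$ until it has crossed the outer wall.*

*Proof.* Let $c_0=\cos(\theta/2)$. By (4.4), $c_0^2>(1+\beta^2/4)^{-1}\ge4/5$. At ejection, $X=0$ and $M\dot X^2/2=Ec_0^2$. As long as $\dot X>0$, $X\le\delta$ and $c\ge1/4$, Lemma 2(a) gives
$$
\frac M2\dot X^2\ge Ec_0^2-\delta^2+(\delta-X)^2. \tag{4.5}
$$

The condition on $c$ cannot fail first. At a first time with $c=1/4$ we would have $0\le\dot X\le c\dot x$, and so $M\dot X^2/2\le E/16$. But (4.5) and (4.1) give
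$$
\frac M2\dot X^2\ge Ec_0^2-2\delta xc\ge E\Big(\frac45-\frac{55}{108}\Big)>\frac E{16}.
$$

For $X\le0.55\,\delta$, the right side of (4.5) exceeds $(0.45^2-1/5)\delta^2>0$. In the two remaining cases $Ec_0^2>\delta^2$, so it is positive for all $X$. ∎

### 4.3. The periodic orbit and its stability

**Lemma 4.** *For $0<h\le h_0$, the block $B$ contains at most one complete orbit $\gamma$. This orbit is periodic and hyperbolic, and $(\Theta,L)$ winds once around the origin along it.*

*Proof.* Orbits in the plane $\Theta=L=0$ cross $B$, so we may work off this plane. Write
$$
L=\sqrt{2q}\cos\phi,\qquad 2s=\sqrt{2q}\sin\phi,
$$
$$
a=\frac{\cos^2\phi}D+Q\sin^2\phi,\qquad e=h+(\delta-x)^2-\frac{P^2}{2M}.
$$
The energy relation is $q=e/a$, and $\dot\phi=ca>0$. With $\phi$ as time, (2.3) becomes
$$
\frac{dx}{d\phi}=-I_P,\qquad\frac{dP}{d\phi}=I_x,\qquad
I=\int_0^{e/a}\Big(1-\frac q2\sin^2\phi\Big)^{-1/2}dq. \tag{4.6}
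$$

By Lemma 2(c), complete orbits lie in the rectangle
$$
|x-\delta|\le\frac{\beta\delta}6,\qquad \frac{P^2}{2M}\le h+\Big(\frac{\beta\delta}6\Big)^2 .
$$
On this rectangle,
$$
|\delta-x|\le\frac{\beta x}5,\qquad -\frac{\beta^2x^2}{25}\le e\le h+(\delta-x)^2\le\frac{2\beta^2x^2}5 .
$$
Also $\sin^2\phi/a\le1/Q\le2/x^2$. Thus $c^2=1-e\sin^2\phi/(2a)$ is positive, $I$ is defined on the whole rectangle, and
$$
I_{PP}=-\frac1{Mac^3}\left[1-\frac{\sin^2\phi}{2a}\big(h+(\delta-x)^2\big)\right]<0 .
$$

We next show that $I_{xx}>0$. The integrand in (4.6) is positive and non-decreasing, so it suffices to prove $(e/a)_{xx}>0$. Put $\zeta=-xa_x/a$. Then
$$
|\zeta|\le2+\frac x3,\qquad 0\le\frac{x^2a_{xx}}a\le2\zeta+2+2x .
$$
After multiplication by $a$, these inequalities are linear in $a$. They therefore follow by checking the two cases $a=1/D$ and $a=Q$. Since $x\le7\delta/6$, we have $z:=\beta|\zeta|\le2$ and $\beta^2(1+x)\le1$. Now
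$$
\frac a2\Big(\frac ea\Big)_{xx}=1-2\,\frac{\delta-x}x\,\zeta+\frac e{x^2}\Big(\zeta^2-\frac{x^2a_{xx}}{2a}\Big).
$$
This is affine in $e/x^2$. At the extreme values $-\beta^2/25$ and $2\beta^2/5$ it is bounded below, respectively, by
$$
1-\frac{2z}5-\frac{z^2}{25}\ge\frac1{25},\qquad
1-\frac{2z}5+\frac25(z^2-z-1)=\frac15+\frac25(z-1)^2 .
$$
Hence $I_{xx}>0$.

For the difference of two solutions in the rectangle we get, with some $b>0$,
$$
\frac d{d\phi}(\Delta x\,\Delta P)=\int_0^1\big(I_{xx}\Delta x^2-I_{PP}\Delta P^2\big)\ge b\,(\Delta x^2+\Delta P^2),
$$
where the integral is over the segment joining them. A non-zero product $\Delta x\,\Delta P$ would grow exponentially in one direction of time. So two complete solutions coincide. By uniqueness, the solution has period $2\pi$ in $\phi$.

The same inequality holds for the variational equation. The monodromy matrix therefore strictly increases a quadratic form. It has determinant one, so it is hyperbolic. ∎

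Call a point entering $B$ through the inner wall *transit*, *returning* or *trapped*, according as its orbit leaves through the outer wall, leaves through the inner wall, or stays in $B$. By Lemma 2(b) all exits are transverse. The first two properties are therefore open, jointly in the point and in $E$. We need two further facts.

**(T1)** For $h>0$, trapped orbits converge to $\gamma$. By compactness they stay close to $\gamma$ after a time that is locally uniform in $E$. The analytic stable manifold theorem then shows that the trapped points form a compact regular analytic curve, whose local equations are analytic in $E$. Each component represents a full circle of orbits in $W^s(\gamma)$. It is therefore not contractible in the complement of the plane $\Theta=L=0$.

**(T2)** For $h=0$, there are no transit points, and only $\Gamma(0)$ is trapped. Indeed, the orbits converging to a saddle-centre form its one-dimensional stable manifold [19], which here lies in the plane $\Theta=L=0$.

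## 5. Chaos and integrability

We say that an energy level has a *horseshoe* if it contains a hyperbolic periodic orbit with a homoclinic orbit that is transverse within the level. This property persists at nearby energies and gives a compact invariant set of positive topological entropy.

**Theorem 1.** *Let $\mu,\alpha>0$ and $0<\eta\le1$, and consider (2.1) on $R>0$.*

*(i) If $\mu+\alpha>3$ or $\mu+\alpha\eta>1$, there is a horseshoe at every energy in a non-empty open interval. For $\mu+\alpha>3$ this holds at all sufficiently large energies. Consequently, every real-meromorphic first integral is functionally dependent on $\mathcal H$.*

*(ii) If $\mu+\alpha\le3$ and $\mu+\alpha\eta\le1$, there is no recurrent orbit and no non-empty compact invariant set. Almost every motion starting in the physical strip reaches $R=0$ or $R=\eta$ in finite time.*

**Theorem 2.** *A horseshoe lies inside the physical strip in each of the following cases.*

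*(a) $\mu+\alpha\le3$ and $1-\alpha\eta<\mu\le1+\frac9{10}\alpha\eta$.*

*(b) $\alpha\eta^2\ge C(1+\mu+\alpha)^{3/4}$, where $C$ is an absolute constant.*

*(c) An integer $m\ge1$, the parameters $\alpha<4m^2-1$ and $\eta$, and an energy $0<\mathcal E<\eta(4m^2-\alpha+\alpha\eta)$ are fixed, and $\mu+\alpha-(4m^2-1)$ is positive and sufficiently small. The horseshoe then lies on $\mathcal H=\mathcal E$.*

### 5.1. Two criteria for horseshoes

We use the following known results.

**Lemma 5.** *In an energy level, away from equilibria, each of the following conditions gives a horseshoe in any neighbourhood of the orbits involved.*

*(A) The stable and unstable curves of a hyperbolic periodic orbit cross in a surface of section, possibly with a tangency.*

*(B) A surface of section contains disjoint rectangles $N_+$ and $N_-$, each with two opposite marked sides. The return map to $N_+\cup N_-$ and its return time are continuous on a compact subset $\mathcal K$. For all $i,k\in\{+,-\}$, every path in $N_i$ joining its marked sides has a subpath in $\mathcal K$ whose image lies in $N_k$ and joins the marked sides of $N_k$.*

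In case (A), positive entropy is the theorem of Burns and Weiss [14]. In case (B), nested subpaths realise every itinerary, so the return map on a compact invariant set has the full two-shift as a factor [15, 16]. In both cases Katok's theorem [17] then gives a horseshoe; see [18] for flows.

### 5.2. The case $M\le4$, $\nu\le1$

*Proof of Theorem 1(ii).* Let $p=4/M\ge1$ and $F=\rho(x)|c|^p$. Since $Q=\rho\rho'$, identity (2.4) gives, for $|\Theta|<\pi$,
$$
\frac{\ddot F}{c^p}=\rho''\dot x^2+\frac\rho M\Big(\rho'^2-1+(p-1)\frac{s^2}{c^2}\Big)\dot\Theta^2+\frac{2\rho'}M\big(xc^2+s^2-\delta\big).
$$
This is positive because $\delta\le0$.

Orbits in the plane $\Theta=\pi$, $L=0$ satisfy $M\ddot x=-(\nu+1)$ and are not recurrent. Every other orbit meets $\Theta=\pi$ transversally. It does so at most once, since a positive convex function cannot vanish at both ends of an interval. Thus $\dot F$ is eventually strictly increasing along the orbit, which excludes recurrence. A non-empty compact invariant set would contain a recurrent orbit.

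For any $E'>0$, consider the points with $|H|\le E'$ whose orbits stay in the physical strip for all $t\ge0$. They form a forward invariant set of finite Liouville measure. By the Poincaré recurrence theorem, this measure is zero. ∎

### 5.3. The case $M\le4$, $\nu>1$

**Lemma 6.** *If $M\le4$ and $\nu>1$, then for some $h\in(0,h_0)$ the stable and unstable manifolds of $\gamma$ cross along a homoclinic orbit contained in $x\le55\delta/54$.*

*Proof.* Consider the pericentres with $L>0$, $\psi=\pi+u$, and $(u,\ell)$ in a small half-disc
$$
\mathcal D=\{u^2+\ell^2\le\varepsilon^2,\ \ell\ge0\}.
$$
To a boundary point $(u,0)$ we assign the orbit $\Gamma(u-\theta_0)$. By Lemmas 1 and 3, all these orbits enter $B$ through the inner wall. The entry point is continuous in $(u,\ell,E)$. For fixed $E$ and $\ell>0$, the entry map is an analytic embedding.

Let $Z\subset\mathcal D$ be the set of trapped points, and let $Z^*$ be its image under $u\mapsto-u$. On the pericentre section this map is $\mathcal S$, and $\mathcal S\gamma=\gamma$ by uniqueness. So, for $h>0$ and $\ell>0$, we have $Z\subset W^s(\gamma)$ and $Z^*\subset W^u(\gamma)$.

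*Step 1. For $h>0$, the set $Z\cap Z^*\cap\{\ell>0\}$ has no limit point on $\ell=0$.*

Suppose that points $(u_n,\ell_n)$ of this set tend to $(u_*,0)$. The orbits of $(\pm u_n,\ell_n)$ meet $\Sigma_{\rm out}$ on analytic curves, by (T1). After passing to a subsequence, they lie on fixed branches $\theta=A_\pm(\lambda)$, $\lambda>0$, where $A_\pm$ are convergent Puiseux series. By (3.2), replacing $\lambda$ with $\ell_n$ changes $A_\pm$ by $o(\ell_n)$. Adding the two formulas for $\theta$ eliminates $u_n$:
$$
A_+(\ell_n)+A_-(\ell_n)+2\theta_0=\big(K(u_*-\theta_0)+K(-u_*-\theta_0)+o(1)\big)\,\ell_n\ln\frac1{\ell_n}.
$$
Both values of $K$ are positive. Indeed, $\theta_0+\varepsilon<\pi/2$ by (4.4), and $\nu/(2E)>2/5>1/3$. No Puiseux series is asymptotic to a non-zero multiple of $\ell\ln(1/\ell)$ along a sequence, so we have a contradiction.

*Step 2. Choice of the energy.*

First let $M<4$, so that $\theta_0>0$. The orbit $\Gamma(-\theta_0)$ is returning for $h=0$ by (T2), and transit for $h=h_0$ by Lemma 3. By analyticity it is trapped for only finitely many $h$. Its type therefore changes at some $h_1\in(0,h_0)$.

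At $h_1$ the orbit $\Gamma(0)$ is transit. So, again by analyticity, only finitely many $\Gamma(\theta)$ with $-\theta_0\le\theta\le0$ are trapped. Together with Step 1, this lets us shrink $\varepsilon$ so that
$$
Z\cap Z^*=\{(0,0)\}\qquad\text{at }h=h_1. \tag{5.1}
$$
In particular $(0,\varepsilon)$ is not trapped, and it keeps its type for $h$ near $h_1$.

For $M=4$ we have $\theta_0=0$, and we take $h_1=0$. Then (5.1) follows from (T2). For small $h>0$, the point $(0,\varepsilon)$ is returning and $(0,0)$ is transit.

In either case, fix $h>0$ close to $h_1$ such that one of $(0,0)$ and $(0,\varepsilon)$ is transit and the other is returning. Being trapped is a closed condition. By (5.1), we may therefore assume that $Z\cap Z^*$ misses the arc $u^2+\ell^2=\varepsilon^2$.

*Step 3. The crossing.*

The segment $u=0$ meets $Z$ in finitely many points, and the type changes at one of them, say $z_*$. Each side of the curve $Z$ near $z_*$ has a single type. Hence the segment crosses $Z$ at $z_*$.

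Suppose that $Z=Z^*$ near $z_*$. By analytic continuation, the component of $Z\cap\operatorname{int}\mathcal D$ through $z_*$ lies in $Z^*$. By Steps 1 and 2 it stays away from $\partial\mathcal D$, so it is a closed curve. Its image on the inner wall is a whole component of the trapped set. This image is contractible within the image of $\operatorname{int}\mathcal D$, which avoids the plane $\Theta=L=0$. This contradicts (T1).

Thus $Z$ and $Z^*$ are distinct analytic curves near $z_*$. There are two possibilities.

- If $Z$ is transverse to $u=0$, it is a graph $\ell=g(u)$. The non-zero odd analytic function $g(u)-g(-u)$ changes sign.
- Otherwise $Z$ is a graph $u=g(\ell)$ with $g$ changing sign, and $Z^*$ is the graph $u=-g(\ell)$.

In both cases $Z$ and $Z^*$ cross. The bound on $x$ follows from (4.1). ∎

### 5.4. The case $M>4$

Here the mass can loop around the pulley in either sense between two nearly vertical flights.

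**Lemma 7.** *For every $M_0>4$ there are constants $C_1,C_2$ with the following property. If $M\ge M_0$ and $E\ge C_2M^{7/4}$, then the level $H=E$ has a horseshoe in $x<C_1M^{1/4}+2E/(\nu+1)$.*

*Proof.* Put $j=L/\sqrt{2E}$, $\varphi=\Theta-\pi$ and, in this proof, $r=C_1M^{1/4}$. We choose $C_1$ large and then $C_2$ large. All estimates are uniform in $M$ and $\nu$.

*Step 1. The rectangles.*

In the free motion, with $V=0$, the quantity $j$ is constant. For $j>0$, the angle swept between the pericentre and infinity is $\sqrt M\,\Phi(j)$, where
$$
\Phi(j)=\int_{\rho>j}\frac{j\,dx}{\rho\sqrt{\rho^2-j^2}}=\int_0^{\pi/2}\frac{d\chi}{\rho'(x)},\qquad \rho(x)=\frac j{\sin\chi}.
$$
The function $\Phi$ is locally Lipschitz and decreases strictly from $\pi/2$ to $0$.

Let $n=\max(1,\lfloor\sqrt M/4\rfloor)$ and $A(j)=\sqrt M\,\Phi(j)-n\pi$. Since $M\ge M_0>4$, the number $n\pi/\sqrt M$ stays in a compact subset of $(0,\pi/2)$. We can therefore fix $\varepsilon\in(0,1/4)$ so that
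$$
J=\{j:|A(j)|\le2\varepsilon\}\subset[j_1,j_2]\subset(0,\infty),
$$
with $\varepsilon,j_1,j_2$ depending only on $M_0$.

For large $C_2$, the true pericentres close to the free ones form a section with coordinates $(\Theta,j)$. Define $N_+$ in this section by
$$
\Theta=(1-n)\pi+\frac{a+b}2,\qquad A(j)=\frac{a-b}2,\qquad |a|,|b|\le\varepsilon,
$$
with marked sides $a=\pm\varepsilon$. Thus $a$ and $b$ are the outgoing and incoming limits of $\varphi$ in the free motion. Let $N_-$ be the reflection of $N_+$.

*Step 2. The passage through $x\le r$.*

Consider an arc between $x=r$ and the pericentre, in either direction, starting with $j\in[j_1/2,2j_2]$. Fix $r_0$ with $\rho(r_0)>4j_2$.

For $x\le r_0$, use the variables $(x,\Theta/\sqrt M,\chi)$. System (3.1) then differs by $O(M/E)$ from the free system, which does not depend on $M$. The passage takes bounded $\sigma$-time, so Gronwall's inequality gives an error $O(M/E)$.

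For $r_0\le x\le r$ we have $V=O(M^{5/4})$ and
$$
\frac{dj}{dx}=O\Big(\frac{\sqrt M\,Q}E\Big),\qquad
\frac{d\Theta}{dx}=\pm\frac{\sqrt M\,j}{\rho\sqrt{\rho^2(1-V/E)-j^2}} .
$$
Hence $j$ changes by $O(M^{5/4}/E)$. The total angle swept is
$$
\sqrt M\,\Phi(j)+O(C_1^{-2})+O(M^{7/4}/E).
$$
The first error is the part of the free integral beyond $r$. The constants in the terms containing $E$ may depend on $C_1$. We make both the angular error and the change of $A(j)$ smaller than $\varepsilon/8$.

*Step 3. The vertical flight.*

An orbit from $N_+$ reaches $x=r$, at time $t=0$ say, with $|\varphi-a|\le\varepsilon/8$. Put $\Lambda=j_2+1$. Let $T>0$ be the first time at which $x=r$ again or $|j|=\Lambda$. For $t\le T$, and as long as $|\varphi|\le1$, we have $\dot L=Q\sin\varphi$ and
$$
0\le\dot P+\nu+1=\frac{QL^2}{D^2}+(1+x)(1-\cos\varphi)
\le\frac2r\Big(\frac{L^2}D+Q\varphi\sin\varphi\Big)=\frac2r\,\frac d{dt}(\varphi L).
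$$
The integral of the right side is at most $4\Lambda\sqrt{2E}/r$. Put
$$
P_0=\sqrt{2ME},\qquad t_0=\frac{P_0}{\nu+1},\qquad Y=\frac E{\nu+1}\ge C_2M^{3/4}.
$$
For large $C_1$ and $C_2$ it follows that
$$
\left|\frac{P(t)}{P_0}-1+\frac t{t_0}\right|\le\frac1{10}.
$$

Integrating, we find $T\le2.2\,t_0$ and $x\le r+1.21\,Y$. A return to $x=r$ requires $T\ge1.8\,t_0$ and is transverse. Moreover, $x\ge0.45\,Y$ for $t_0/2\le t\le3t_0/2$, and $|P|\ge0.4\,P_0$ at other times. The total variation of $\varphi$ is thus at most
$$
\Lambda\sqrt{2E}\int_0^T\frac{dt}D=O\big(\sqrt M\,(r^{-2}+Y^{-2})\big)<\frac\varepsilon4 .
$$
In particular $|\varphi|<1$ up to time $T$.

Suppose the orbit returns to $x=r$ with $|\varphi|\ge\varepsilon/4$ throughout. Then $j$ changes by at least
$$
\frac{t_0\,Q(0.45\,Y)\sin(\varepsilon/4)}{\sqrt{2E}}\ge\frac{Y^2\sin(\varepsilon/4)}{10\sqrt M}>2\Lambda,
$$
which is impossible. So every returning orbit has $|\varphi|<\varepsilon/2$ throughout. On the sides $a=\pm\varepsilon$ we have $\pm\varphi\ge5\varepsilon/8$. These orbits therefore end with $j(T)=\pm\Lambda$.

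When $j$ first reaches $\Lambda$, we have $\varphi\ge0$. Equality would give $\dot L=0$ and $\ddot L>0$, so that $j>\Lambda$ just before. This exit is therefore transverse, and so is the exit at $j=-\Lambda$. Hence $T$ is continuous on $N_+$.

*Step 4. Stretching.*

Along a path joining the marked sides of $N_+$, the value $j(T)$ runs continuously from $-\Lambda$ to $\Lambda$. On some subpath it runs through $J$ from end to end without leaving it. The orbits of this subpath return to $x=r$ with $|\varphi|<\varepsilon/2$.

By Step 2, their next pericentres have $|b|<\varepsilon$, while $a=b+2A(j)$ sweeps an interval containing $[-\varepsilon,\varepsilon]$. So a further subpath is mapped across $N_+$. Using $-J$ gives a subpath mapped across $N_-$. Paths in $N_-$ are handled by reflection.

Now apply Lemma 5(B). The set $\mathcal K$ consists of the points with $|j(T)|\in J$ whose next pericentre lies in $N_+\cup N_-$. ∎

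### 5.5. Proofs of the theorems

*Proof of Theorem 1(i).* If $M>4$, apply Lemma 7. Otherwise $\nu>1$, and we apply Lemma 6 and Lemma 5(A).

By Moser's argument [20], an analytic first integral is constant on the energy level near each periodic orbit of a horseshoe. A meromorphic integral $\mathcal F$ has only isolated points of indeterminacy on a surface of section. So we can choose a periodic orbit near which $\mathcal F$ or $1/\mathcal F$ is analytic. Thus $d\mathcal F\wedge dH$ vanishes on open parts of uncountably many levels, and hence identically. ∎

*Proof of Theorem 2.* The physical strip is $x<\alpha\eta$.

(a) Here $0<\delta\le0.95\,\alpha\eta$, so $55\delta/54<\alpha\eta$. Apply Lemma 6 and Lemma 5(A).

(b) Apply Lemma 7 with $M_0=5$ and $E=C_2M^{7/4}$. Since $\nu+1\ge\eta M$, the horseshoe lies in $x<(C_1+2C_2)M^{3/4}/\eta$. Take $C=\max(4,C_1+2C_2)$, which also ensures $M\ge5$.

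(c) Here $\kappa=\omega-2\pi m$ is small and positive. Since $M\ge\nu+1$,
$$
k_0:=-2K(\pi)\ge\frac{2\sqrt M}3>0 .
$$
Let $\lambda_0$ be the small solution of $k_0\lambda_0\ln(1/\lambda_0)=\kappa$, so that $\lambda_0=o(\kappa)$. Write $u=\theta-\pi$. In $\Sigma_{\rm in}$ take
$$
N_+=\{|u|\le\kappa/4,\ \lambda_0/2\le\lambda\le2\lambda_0\},
$$
with the sides $\lambda=\text{const}$ marked. Let $N_-$ be its reflection. By (3.2) and (3.3), a point of $N_+$ reaches $\Sigma_{\rm out}$ at
$$
u'=u+\kappa-\kappa\frac\lambda{\lambda_0}+o(\kappa),\qquad \lambda'=O(\lambda_0).
$$
Along any path joining the marked sides, $u'$ therefore covers $[-\kappa/5,\kappa/5]$.

The vertical orbit $\Gamma(\pi)$ rises to $R=\mathcal E/(\nu+1)<\eta$ and falls back. It defines an analytic map $(u',\lambda')\mapsto(u'',\lambda'')$ from $\Sigma_{\rm out}$ to $\Sigma_{\rm in}$ that fixes the origin.

We claim that $\partial\lambda''/\partial u'\ne0$ at the origin. The variation $\xi=\partial_\theta\Theta$ of the ejection family satisfies
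$$
\frac d{dt}(D\dot\xi)=Q\xi,
$$
with $\xi\to1$ and $D\dot\xi\to0$ at ejection. So $D\dot\xi$ is positive and increasing up to the final collision. By Lemma 1(a) and reversibility, a variation tangent to $\lambda''=0$ would have $D\dot\xi\to0$ there. This proves the claim.

It follows that $\lambda''$ covers $[-2\lambda_0,2\lambda_0]$ along the path. Wherever it lies in this interval, $u'$ and $u''$ are $O(\lambda_0)$, so $|u''|<\kappa/4$. Subpaths are thus mapped across both $N_+$ and $N_-$. By reflection the same holds for paths in $N_-$, and Lemma 5(B) applies. ∎

## 6. Discussion and conclusions

The two inequalities in Theorem 1 have a mechanical meaning. The condition $\mu+\alpha>3$ says that a close passage can carry the mass more than once around the pulley. The condition $\mu+\alpha\eta>1$ says that the Hamiltonian has an equilibrium at positive length. Either feature produces a horseshoe. Without both, nothing recurs, although the system remains non-integrable in the complex sense of [1].

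Like the theorem of [1], Theorem 1(i) concerns the Hamiltonian without the constraint $R<\eta$. Theorem 2 imposes that constraint. Its parts (a) and (c) show that parameters with physical chaos accumulate at every point of the border in Theorem 1. Part (b) gives physical chaos for all $\mu$ and $\eta$ once the string is heavy enough.

We have not determined all energies that carry horseshoes, nor all parameters for which a horseshoe fits in the physical strip. In particular, for $\mu=3$ and small $\alpha$, the horseshoes obtained here extend beyond $R=\eta$.
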